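\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wid}{\operatorname{wid}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\rk}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Stable matchings with many master lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to leading order, all stable matchings of a market in which each of $n$ women picks one of $K$ preference lists, and each of $n$ men one of $L$ lists, independently at random. The lists are arbitrary. There is an explicit deterministic labelling of the two sides under which every stable matching is close to the identity, and a typical individual does about as well as by choosing freely among those with later labels. For fixed $K$ and $L$, the average difference in rank between best and worst stable partners is $O(\sqrt n)$, which is sharp. It is $o(n)$ whenever $KL=o(n)$. The description survives small perturbations of the lists and random incompatibilities, and it implies that the core is small for linear preferences over random attributes in any fixed dimension. In contrast, when $KL$ is a small multiple of $n$ there can be order $n^2$ stable pairs. Thus i.i.d.\ correlated preferences do not in general give a small core.
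\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve the stable marriage problem, to leading order, in random markets whose members disagree systematically about who is attractive.
Suppose that each of $n$ men and $n$ women ranks the opposite side, with rank $1$ the best. A matching is \textbf{stable} if no man and woman both prefer each other to their partners. The set of stable matchings is the \textbf{core}, and a \textbf{stable pair} is a couple that occurs in some stable matching. One stable matching gives every man his best stable partner, and one gives every man his worst \cite{GS,GI}. We measure the core by its \textbf{width}
\[
 \wid=\frac1n\sum_{\text{men }i}\bigl(\text{rank of $i$'s worst stable partner}-\text{rank of $i$'s best stable partner}\bigr),
\]
and call it \textbf{small} if $\wid=o(n)$. There are at most $n(1+\wid)$ stable pairs. The same differences bound what an individual can gain by misreporting preferences to a stable mechanism \cite{DGS}.

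Roth and Peranson \cite{RP} found that the market for medical residents has a very small core, and identified correlation between preferences as one factor that shrinks it. Rigorous results on large one-to-one markets fall mostly into two groups. The first relies on randomness that is specific to each pair of individuals. Uniformly random lists give width of order $n/\log n$ and about $n\log n$ stable pairs \cite{P89,P92}. Short lists \cite{IM} or an imbalance between the sides \cite{AKL} shrink the core further, and models with independent private values are treated in \cite{Lee,Menzel,AC}. The second group assumes that the lists on one or both sides are close to a single \textbf{master list} \cite{HS,GMM,HLM,Wang}. Here Angel, Holroyd, Hutchcroft and Levy \cite{AHHL} found an exact solution. If each side has one master list and pairs are incompatible at random, then the stable matching, conditioned to be perfect, is a Mallows permutation with respect to the two lists. In particular it is close to the identity.

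Neither group covers a market with a few competing master lists and no private noise. Such markets, and those in which preferences are linear in a few attributes, were introduced by Bhatnagar, Greenberg and Randall \cite{BGR}. In the worst case their cores are very complicated \cite{BGR,CR}. Azevedo and Leshno \cite{AL} allow general heterogeneous preferences, but they consider finitely many large colleges, and their uniqueness theorems require full support or generic capacities. We need no genericity: the lists may be chosen by an adversary, provided that they are handed out at random.

We now define the model. Let $S$ and $T$ be disjoint sets of \textbf{types}, of sizes $K$ and $L$, with strictly positive probability vectors $\beta$ on $S$ and $\alpha$ on $T$. Each $s\in S$ comes with a list of the men, and each $t\in T$ with a list of the women. Each woman $j$ receives a type $s(j)$ with law $\beta$, and each man $i$ a type $t(i)$ with law $\alpha$, all independently. Everyone uses the list of their type.

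The substitute for a common order of attractiveness is obtained by letting the lists take turns to pick. Write $[n]=\{1,\dots,n\}$, and fix a sequence $s_1,\dots,s_n$ in $S$ with
\begin{equation}\label{eq:balanced}
 \bigl|\#\{i\le k:s_i=s\}-\beta_sk\bigr|\le1\qquad\text{for all $s\in S$ and $k\in[n]$.}
\end{equation}
Such a sequence exists for every $\beta$ by a theorem of Tijdeman \cite{Tij}; for equal weights one cycles through $S$. For $i=1,\dots,n$ in turn, give the label $i$ to the best unlabelled man on list $s_i$. Label the women in the same way, using a sequence $t_1,\dots,t_n$ adapted to $\alpha$. We call this labelling the \textbf{draft}. It is a discrete form of the simultaneous eating procedure of Bogomolnaia and Moulin \cite{BM}, run separately on each side. The draft is deterministic, and from now on we identify individuals with their labels, writing $\sigma(i)$ for the partner of man $i$ in a matching $\sigma$. Let $\rk_i(j)$ be the rank that man $i$ gives to woman $j$, and let $R_t(b)$ be the rank on list $t$ of the best woman with label at least $b$.

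\begin{thm}[Stable matchings follow the draft]\label{thm:fixed}
There is a constant $C=C(\alpha,\beta)$ such that the following hold for every $n$ and every choice of the lists, where $\sigma$ ranges over all stable matchings.
\begin{enumerate}
\item[\emph{i.}] $\displaystyle\E\max_\sigma\max_i|\sigma(i)-i|\le C\sqrt n$.
\item[\emph{ii.}] $\displaystyle\E\max_\sigma\frac1n\sum_i\bigl|\rk_i(\sigma(i))-R_{t(i)}(i)\bigr|\le C\sqrt n$.
\end{enumerate}
In particular, $\E\wid\le2C\sqrt n$.
\end{thm}

Here and in the other upper bounds, the roles of the sexes may be exchanged. Thus a typical member of either side does about as well as they would by choosing freely among those with later labels. Note that $R_t$ does not involve the women's lists. Up to the stated error, the distribution of the ranks that the men obtain therefore does not depend on the women's preferences at all. The order $\sqrt n$ for the width is attained already when $K=L=2$; see Proposition~\ref{prop:sharp}.

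Our next theorem allows the number of lists to grow, the lists to be followed only approximately, and some pairs to be incompatible. It is convenient to state it for utilities. Replace list $t$ by a function $U_t$ from the women to $[0,1]$, and list $s$ by a function $U_s$ from the men to $[0,1]$, with larger values preferred. Lists correspond to $U=1-\rk/n$. Define the draft as before, breaking ties deterministically, and put
\[
 V_t(b)=\max_{j\ge b}U_t(j),\qquad V_s(a)=\max_{i\ge a}U_s(i).
\]
Fix $\eps\ge0$ and an integer $h\ge1$. Once the types are drawn, a \textbf{perturbation} of the market consists of the following.
\begin{itemize}
\item A true utility function for each individual, which differs by at most $\eps$ everywhere from that of their type. We write $u_i$ for the true utility of man $i$.
\item A set of \textbf{compatible} pairs, such that any $h$ men and any $h$ women include a compatible pair.
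\end{itemize}
A matching, now possibly partial and using only compatible pairs, is stable if no compatible man and woman both strictly prefer each other to their current status. Being unmatched is worst. Set
\[
 \err(\sigma)=\frac1n\sum_{i=1}^n\Bigl(\frac{|\sigma(i)-i|}{n}+\bigl|u_i(\sigma(i))-V_{t(i)}(i)\bigr|\Bigr),
\]
where the summand for an unmatched man is taken to be $2$. Finally, the \textbf{frontier} of a non-empty set $W$ of women is
\[
 \bigl\{j\in W:\ U_t(j)\ge\max\nolimits_W U_t-2\eps\text{ for some }t\in T\bigr\}.
\]
The frontier of a set of men is defined similarly, and $r$ denotes the largest size of any frontier. For lists with $\eps=0$ we have $r\le\max(K,L)$.

\begin{thm}[Many lists and perturbations]\label{thm:general}
Let $\err^*$ be the supremum of $\err(\sigma)$ over all perturbations and all their stable matchings.
\begin{enumerate}
\item[\emph{i.}] For a universal constant $C$,
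\[
 \E\err^*\le3\eps+C\Bigl(\sqrt{\frac{KLh}{n}}+\frac rn\Bigr)^{1/6}.
\]
\item[\emph{ii.}] For a constant $C=C(\alpha,\beta)$, we have $\E\err^*\le3\eps+C\sqrt{(h+r)/n}$.
\end{enumerate}
In particular, in the unperturbed model $\E\wid=o(n)$ whenever $KL=o(n)$, uniformly in the lists and their weights.
\end{thm}

For example, let pairs be compatible independently with probability $p$, as in \cite{AHHL}. By a union bound we may take $h=\lceil3p^{-1}\log n\rceil$ with high probability. Suppose also that each individual's list is scrambled by a Mallows permutation with parameter $q<1$. An entry moves by $k$ or more places with probability at most $2q^k$ \cite{BP}, so for fixed $\alpha,\beta,p,q$ we may take $\eps n$ and $r$ to be $O(\log n)$. Every stable matching then follows the draft, with average error $O(\sqrt{n\log n})$ in probability.

Theorem~\ref{thm:general} also applies when no two people share a list. In the \textbf{attribute model}, each individual has an attribute vector $x$ in the unit ball of $\R^d$ and a taste vector $\theta$ on the unit sphere. Someone with taste $\theta$ ranks the other side in decreasing order of $\langle\theta,x\rangle$. We take all $4n$ vectors to be independent, with one law for attributes and one for tastes on each side.

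\begin{cor}[Attribute markets have small cores]\label{cor:attributes}
Suppose that the two attribute laws have densities bounded by $M$. Then, for arbitrary taste laws, $\E\wid\le C(d,M)\,n^{1-1/(24d)}$.
\end{cor}

The core is therefore small when there are few lists, and it is also small when all $n!$ lists are equally likely. Moreover, Gimbert, Mathieu and Mauras \cite{GMM} showed that in several popularity models, correlation cannot raise the expected number of stable pairs above $n(1+\log n)$. One might expect a small core whenever the lists on each side are i.i.d. This is false, and the condition $KL=o(n)$ cannot be relaxed to $KL\le\eta n$ for any $\eta>0$.

\begin{thm}[Existence of large cores]\label{thm:large}
For every $\eta>0$ there is $c>0$ such that, for all large $n$, there are lists and weights with $L=2$ and $KL\le\eta n$ for which the market has at least $cn^2$ stable pairs with probability $1-o(1)$. On this event $\wid\ge cn-1$.
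\end{thm}

Many individuals can have several stable partners when preferences depend on one's own location \cite{RY}, or when a master list is perturbed locally \cite{GMM,HLM}. In Theorem~\ref{thm:large}, tastes are independent of identity, and yet a positive fraction of the population has order $n$ stable partners each.

We have not optimized the exponents in Theorem~\ref{thm:general}.i and Corollary~\ref{cor:attributes}. We also do not decide whether a large core is possible when $K$ and $L$ are both of order $\sqrt n$.

\medskip
\paragraph{\textbf{About the proofs}}
Each individual is associated with two lists: the one that drafted them and the one that they use. We call this pair their \emph{cell}. The starting point is that, in a stable matching of the unperturbed market,
\begin{equation}\label{eq:key}
 \text{if man $i$ and woman $j$ lie in the same cell, then $\sigma(i)\le j$ or $\sigma^{-1}(j)\le i$.}
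\end{equation}
Indeed, each was drafted by the other's list, and so is preferred by the other to everyone with a later label. Condition \eqref{eq:key} is the stability condition of \cite{AHHL} for a single master list, imposed only on pairs in the same cell. The difficulty is that partners need not share a cell, so the cells cannot be treated separately.

The only property of the random types that we use is that every cell is evenly spread over $[n]$. We then show in two ways that \eqref{eq:key} forces $\sigma$ to be close to the identity. For boundedly many cells we apply a maximum principle to the height function $\#\{i\le a:\sigma(i)>b\}$. Its slope is controlled by the total weight of a set of cells, and so cannot follow a barrier whose slopes avoid all such weights. For many cells we use a counting argument, which is a discrete version of Young's inequality for a monotone function and its inverse. Incompatibilities enter only through the absence of large mutually incompatible sets, a device also used in \cite{AHHL}. The large core arises because independent lotteries, unlike a master list, can leave behind a population in which taste and attractiveness are correlated.

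\section{Cells and content individuals}

In this section we reduce Theorem~\ref{thm:general} to a bound on a single counting statistic. We work in the general model, and fix a perturbation and a stable matching $\sigma$. No unmatched man is compatible with an unmatched woman, so fewer than $h$ men are unmatched. Let $\bar\sigma$ be any permutation of $[n]$ extending $\sigma$.

A \textbf{cell} is a pair $c=(s,t)\in S\times T$, and its weight is $p_c=\beta_s\alpha_t$. Man $i$ lies in the cell $(s_i,t(i))$, and woman $j$ lies in the cell $(s(j),t_j)$. Let $N_c(k)$ and $N'_c(k)$ be the numbers of men and women in $c$ with labels at most $k$, and define the \textbf{discrepancy}
\[
 D=\sum_cD_c,\qquad D_c=\max_{k\le n}|N_c(k)-p_ck|+\max_{k\le n}|N'_c(k)-p_ck|.
\]
We will repeatedly use that, among any $\ell$ consecutive labels on either side, the number in cell $c$ is within $2D_c$ of $p_c\ell$.

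\begin{lemma}\label{lem:disc}
We have $\E D\le K+L+4\sqrt{KL(n+K+L)}$.
\end{lemma}

\begin{proof}
Let $c=(s,t)$. Since the draft does not depend on the types, $N_c(k)-\alpha_t\#\{i\le k:s_i=s\}$ is a martingale in $k$, with variance at most $\alpha_t(\beta_sn+1)$. Doob's $L^2$ inequality and \eqref{eq:balanced} give
\[
 \E\max_k|N_c(k)-p_ck|\le\alpha_t+2\sqrt{\alpha_t(\beta_sn+1)}.
\]
By Cauchy--Schwarz, the sum over $c$ is at most $K+2\sqrt{KL(n+K)}$. The women's terms are bounded in the same way.
\end{proof}

Call man $i$ \textbf{$b$-content} if he is matched and $U_{t(i)}(\sigma(i))\ge V_{t(i)}(b)-2\eps$. Define $a$-content women symmetrically. Since $V_t$ is non-increasing, a $b$-content man is $b'$-content for all $b'\ge b$.

\begin{lemma}\label{lem:content}
Let $a,b\in[n]$.
\begin{enumerate}
\item[\emph{i.}] At most $r$ of the $b$-content men have a partner with label at least $b$. Hence at most $b-1+r$ men are $b$-content. The same holds for women.
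\item[\emph{ii.}] In every cell, either fewer than $h$ men $i\le a$ fail to be $b$-content, or fewer than $h$ women $j\le b$ fail to be $a$-content.
\end{enumerate}
\end{lemma}

\begin{proof}
The partners in i belong to the frontier of $\{b,\dots,n\}$. For ii, suppose that man $i\le a$ and woman $j\le b$ lie in the cell $(s,t)$, that $i$ is not $b$-content, and that $j$ is not $a$-content. Since $t_j=t$, we have $U_t(j)=V_t(j)\ge V_t(b)$. Thus either $i$ is unmatched, or
\[
 u_i(j)\ge V_t(b)-\eps>U_t(\sigma(i))+\eps\ge u_i(\sigma(i)).
\]
Likewise $j$ strictly prefers $i$ to her status. By stability they are incompatible, so there cannot be $h$ such men and $h$ such women.
\end{proof}

The statistic to be bounded is
\[
 Z=\sum_cZ_c,\qquad Z_c=\max_{b\in[n]}\#\{\text{men $i\le b$ in cell $c$ who are not $b$-content}\}.
\]

\begin{lemma}\label{lem:error}
For a universal constant $C$,
\[
 \err(\sigma)\le3\eps+C\min\biggl\{\frac{L(Z+r+h)}n,\ \sqrt{\frac{Z+r+h+D}{n}}\biggr\}.
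\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:content}.i, for every $b$ we have
\begin{equation}\label{eq:crossing}
 \#\{i>b:\bar\sigma(i)\le b\}=\#\{i\le b:\bar\sigma(i)>b\}\le Z+r.
\end{equation}
Summing over $b$ gives $\sum_i(i-\bar\sigma(i))_+=\sum_i(\bar\sigma(i)-i)_+\le n(Z+r)$.

In the rest of the proof, sums and counts involve only matched men. For $y\in[0,1]$ let $b(t,y)=\#\{b:V_t(b)>y\}$, so that $V_t(i)>y$ if and only if $i\le b(t,y)$. For a cell $c=(s,t)$,
\[
 \sum_{i\in c}\bigl(V_t(i)-2\eps-U_t(\sigma(i))\bigr)_+
 =\int_0^1\#\{i\in c:U_t(\sigma(i))+2\eps\le y<V_t(i)\}\,dy\le Z_c,
\]
because each man counted at level $y$ has $i\le b(t,y)$ and is not $b(t,y)$-content. In the other direction, $U_t(\sigma(i))\le V_t(\sigma(i))$ gives
\[
 J:=\sum_i\bigl(U_{t(i)}(\sigma(i))-V_{t(i)}(i)\bigr)_+
 \le\sum_t\int_0^1\#\{i:t(i)=t,\ \sigma(i)\le b(t,y)<i\}\,dy.
\]
By \eqref{eq:crossing}, $J\le L(Z+r)$. Alternatively, let $\ell=\lceil\sqrt{n(Z+r)}\rceil$. At most $n(Z+r)/\ell$ men have $i-\sigma(i)>\ell$, and each contributes at most $1$ to the right side. The other men counted at level $y$ lie in $(b(t,y),b(t,y)+\ell]$, and this interval contains at most $\alpha_t\ell+2\sum_sD_{(s,t)}$ men of type $t$. Hence also
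\[
 J\le n(Z+r)/\ell+\ell+2D\le3\sqrt{n(Z+r)}+2D.
\]
Altogether, $n\err(\sigma)\le2h+2(Z+r)+3\eps n+Z+J$. This gives the first bound, and gives the second when $Z+r+h+D\le n$. In the remaining case the second follows from $\err(\sigma)\le2+\eps$.
\end{proof}

\section{A maximum principle for boundedly many lists}

In this section we prove Theorems~\ref{thm:fixed} and~\ref{thm:general}.ii. Constants $C$ depend only on $\alpha$ and $\beta$. For $0\le a,b\le n$, define the height function
\[
 F(a,b)=\#\{i\le a:\bar\sigma(i)>b\},
\]
and let $\Phi=\max_aF(a,a)$. The main step is the following deterministic statement about permutations.

\begin{prop}\label{prop:max}
Let $g\in[n]$. Suppose that for all $a,b\in[n]$ and in every cell, either fewer than $g$ men $i\le a$ have $\bar\sigma(i)>b$, or fewer than $g$ women $j\le b$ have $\bar\sigma^{-1}(j)>a$. Then $\Phi\le C(D+\sqrt{gn})$.
\end{prop}

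We first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:general}.ii]
Put $g=h+r$. We may assume that $g\le n$, since otherwise the claim is trivial. By Lemma~\ref{lem:content}, the hypothesis of Proposition~\ref{prop:max} holds.

Fix a cell $c$ and a label $b$, and suppose that at least $h$ men $i\le b$ in $c$ are not $b$-content. Let $a$ be the $h$th smallest of their labels. By Lemma~\ref{lem:content} again, fewer than $g$ women $j\le b$ in $c$ have $\bar\sigma^{-1}(j)>a$. At most $\Phi$ women $j>a$ have $\bar\sigma^{-1}(j)\le a$. Thus $c$ has at most $\Phi+g$ women in $(a,b]$, and hence at most $\Phi+g+4D$ men there. It follows that $Z_c\le h+\Phi+g+4D$, and so $Z\le C(D+\sqrt{gn})$. This bound does not depend on the perturbation or on $\sigma$, and we conclude by Lemmas~\ref{lem:error} and~\ref{lem:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
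Part ii is Theorem~\ref{thm:general}.ii with $U=1-\rk/n$, $\eps=0$ and $h=1$. Applying it to the two extreme stable matchings bounds the width. For part i, \eqref{eq:key} gives the hypothesis of Proposition~\ref{prop:max} with $g=1$. Suppose that man $i$ lies in cell $c$ and $\sigma(i)>i$. By \eqref{eq:key}, every woman $j$ in $c$ with $i<j<\sigma(i)$ has $\sigma^{-1}(j)\le i$. Hence
\[
 p_c\bigl(\sigma(i)-i-1\bigr)-2D\le F(i,i)\le C(D+\sqrt n).
\]
Exchanging the sexes bounds $i-\sigma(i)$, and Lemma~\ref{lem:disc} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $I(a,b)$ be the set of cells that contain at least $g$ of the men counted by $F(a,b)$. This set increases with $a$ and decreases with $b$. For $0\le a'\le a$ and $0\le b'\le b$ we have
\begin{align}
 F(a,b)-F(a',b)&\le\#\{\text{men in $(a',a]$ with cell in $I(a,b)$}\}+KLg,\label{eq:men}\\
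 F(a,b')-F(a,b)&\ge\#\{\text{women in $(b',b]$ with cell in $I(a,b)$}\}-KLg.\label{eq:women}
\end{align}
The first inequality follows from the definition of $I$. The left side of the second counts the women $j\in(b',b]$ with $\bar\sigma^{-1}(j)\le a$, and by hypothesis this omits fewer than $g$ women of $(b',b]$ in each cell of $I(a,b)$.

Write $p(I)=\sum_{c\in I}p_c$, and set
\[
 \ell=\lceil\sqrt{gn}\rceil\qquad\text{and}\qquad e=4D+2KL\ell.
\]
Since $g\le\ell$, the right side of \eqref{eq:men} is at most $p(I(a,b))(a-a')+e$, and that of \eqref{eq:women} is at least $p(I(a,b))(b-b')-e$.

We now construct a barrier. Let $0=\pi_0<\dots<\pi_\kappa=1$ be the possible values of $p(I)$, and let $\gamma$ be the smallest gap between them. Put $\lambda=\lceil10e/\gamma\rceil$, so that $\lambda\ge\ell$, and $d_k=-3k\lambda$ for $0\le k\le\kappa$. Let $\Gamma:\R\to\R$ be the continuous piecewise linear function with $\Gamma(0)=(3\kappa+2)\lambda$ and slope
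\[
 \frac\gamma2\ \text{ on }(d_0,\infty),\qquad
 -\frac{\pi_{k-1}+\pi_k}2\ \text{ on }(d_k,d_{k-1}),\qquad
 -1-\frac\gamma2\ \text{ on }(-\infty,d_\kappa).
\]
For each $k$, the slope is at least $-\pi_k+\gamma/2$ to the right of $d_k$, and at most $-\pi_k-\gamma/2$ to the left. Also $\Gamma(d)\ge(-d)_++2\lambda$ for all $d$. Let
\[
 \Psi(a,b)=F(a,b)-\Gamma(b-a),
\]
and let $\Psi_*$ be its maximum over $0\le a,b\le n$. It suffices to show that $\Psi_*<0$, since then $\Phi<\Gamma(0)\le C(D+\sqrt{gn})$.

Suppose that $\Psi_*\ge0$, and call $(a,b)$ \emph{high} if $\Psi(a,b)\ge\Psi_*-3e$. Since $F(a,b)\le a=(a-b)_++\min(a,b)$, every high point satisfies
\begin{equation}\label{eq:interior}
 \min(a,b)\ge2\lambda-3e\ge\lambda.
\end{equation}
We claim that if $(a,b)$ is high and $p(I(a,b))=\pi_k$, then $|b-a-d_k|<\lambda$. If $b-a\ge d_k+\lambda$, move to $(a,b-\lambda)$. This increases $F$ by at least $\pi_k\lambda-e$ and increases $\Gamma$ by at most $(\pi_k-\gamma/2)\lambda$. If $b-a\le d_k-\lambda$, move to $(a-\lambda,b)$. This decreases $F$ by at most $\pi_k\lambda+e$ and decreases $\Gamma$ by at least $(\pi_k+\gamma/2)\lambda$. Both moves are allowed by \eqref{eq:interior}. In each case $\Psi$ increases by at least $\gamma\lambda/2-e\ge4e$ and so exceeds $\Psi_*$, which proves the claim. Since the $d_k$ are $3\lambda$ apart, we deduce that
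\begin{equation}\label{eq:sameweight}
 \text{two high points whose values of $b-a$ differ by at most $\lambda$ have the same $p(I)$.}
\end{equation}

Let $(a_0,b_0)$ maximize $\Psi$, let $I_0=I(a_0,b_0)$, and put $(a_m,b_m)=(a_0-m\ell,b_0-m\ell)$. We prove by induction on $m$ that $a_m,b_m\ge0$, that $\Psi(a_m,b_m)\ge\Psi_*-e$, and that $I(a_m,b_m)=I_0$. This is impossible for large $m$, and will complete the proof.

Assume these statements up to $m$. By \eqref{eq:interior}, $a_{m+1},b_{m+1}\ge0$. A unit step changes $\Psi$ by at most $3$, and $3\ell\le2e$, so $(a_{m+1},b_m)$ is high. The set $I(a_{m+1},b_m)$ is contained in $I_0$ and has the same weight by \eqref{eq:sameweight}. All cells have positive weight, so it equals $I_0$. Applying \eqref{eq:men} at $(a_m,b_m)$ and \eqref{eq:women} at $(a_{m+1},b_m)$ gives
\begin{multline*}
 F(a_m,b_m)-F(a_{m+1},b_{m+1})\le\#\{\text{men in $(a_{m+1},a_m]$ with cell in $I_0$}\}\\
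 -\#\{\text{women in $(b_{m+1},b_m]$ with cell in $I_0$}\}+2KLg.
\end{multline*}
The same inequality holds at all earlier steps, with the same set $I_0$. When we add these inequalities, the counts combine into counts over two intervals of equal length. There are at most $n/\ell$ steps, so
\[
 F(a_0,b_0)-F(a_{m+1},b_{m+1})\le4D+2KLg\,n/\ell\le e.
\]
Since $b_{m+1}-a_{m+1}=b_0-a_0$, this says that $\Psi(a_{m+1},b_{m+1})\ge\Psi_*-e$. Finally, $I(a_{m+1},b_{m+1})$ contains $I(a_{m+1},b_m)=I_0$, and so equals $I_0$ by \eqref{eq:sameweight}.
\end{proof}

\section{Many lists and the attribute model}

In this section we prove Theorem~\ref{thm:general}.i and Corollary~\ref{cor:attributes}. The constant in Proposition~\ref{prop:max} deteriorates as the number of cells grows, so we replace it with the following bound, in which the weights do not appear.

\begin{prop}\label{prop:young}
Let $\Lambda=D+r+KLh$. Then $Z\le Cn^{2/3}\Lambda^{1/3}$ for a universal constant $C$.
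\end{prop}

\begin{proof}
Since $Z\le n$, we may assume that $\Lambda\le n$. For $b\in[n]$, let $X_c(b)$ be the largest $a\in\{0,\dots,n\}$ such that fewer than $h$ men $i\le a$ in cell $c$ fail to be $b$-content. Define $Y_c(a)$ symmetrically for the women. Both functions are non-decreasing, and Lemma~\ref{lem:content}.ii says that
\begin{equation}\label{eq:cover}
 a\le X_c(b)\quad\text{or}\quad b\le Y_c(a)\qquad\text{for all $a,b\in[n]$.}
\end{equation}
Cell $c$ contains at least $p_cX_c(b)-D_c-h$ men who are $b$-content. By Lemma~\ref{lem:content}.i and symmetry,
\begin{equation}\label{eq:supply}
 \sum_cp_cX_c(b)\le b-1+\Lambda\qquad\text{and}\qquad\sum_cp_cY_c(a)\le a-1+\Lambda.
\end{equation}

Fix $k\in[n]$. Counting the pairs $(a,b)\in[k]^2$ by means of \eqref{eq:cover} gives
\[
 k^2\le\sum_{b\le k}X_c(b)+\sum_{a\le k}\min(Y_c(a),k)
 =\sum_{b\le k}X_c(b)+\sum_{a\le k}Y_c(a)-\sum_{a\le k}(Y_c(a)-k)_+.
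\]
We average over cells and use \eqref{eq:supply}. The terms of order $k^2$ cancel, leaving
\begin{equation}\label{eq:cancel}
 \sum_cp_c\sum_{a\le k}(Y_c(a)-k)_+\le k(k-1)+2k\Lambda-k^2\le2n\Lambda.
\end{equation}
Let $\Delta_c=\max_a(Y_c(a)-a)_+$, attained at $a_*$. If $k=a_*+m$ with $0\le m\le\Delta_c$, then $k\le n$, and by monotonicity the inner sum in \eqref{eq:cancel} is at least $(m+1)(\Delta_c-m)$. These quantities add up to at least $\Delta_c^3/6$. Summing \eqref{eq:cancel} over $k$ and applying Jensen's inequality, we obtain
\[
 \sum_cp_c\Delta_c\le\Bigl(\sum_cp_c\Delta_c^3\Bigr)^{1/3}\le(12n^2\Lambda)^{1/3}.
\]

Given $b$, let $a=b-\Delta_c-1$. If $a\ge1$ then $Y_c(a)<b$, and so $a\le X_c(b)$ by \eqref{eq:cover}. In all cases, fewer than $h$ men $i\le a$ in $c$ fail to be $b$-content. Adding the men of $c$ in $(a,b]$ gives $Z_c\le h+p_c(\Delta_c+1)+2D_c$. Now sum over $c$.
\end{proof}

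\begin{proof}[Proof of Theorem~\ref{thm:general}.i]
We may assume that $KLh\le n$. Proposition~\ref{prop:young} and Lemma~\ref{lem:error} give $\err^*\le3\eps+C(\Lambda/n)^{1/6}$ when $\Lambda\le n$, and this bound is trivial otherwise. By Lemma~\ref{lem:disc}, $\E\Lambda\le C\sqrt{KLhn}+r$, and the claim follows by Jensen's inequality. For the final assertion of the theorem, take $U=1-\rk/n$, $\eps=0$ and $h=1$, and recall that then $r\le\max(K,L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attributes}]
Here constants depend on $d$ and $M$. Almost surely there are no ties. Let $\eps=n^{-1/(4d)}$, and tile $\R^d$ by cubes of side $\eps$. By the Chernoff bound, outside an event of probability at most $C/n$, every cube contains at most $Cn\eps^d$ attribute vectors. We condition on attributes with this property.

Partition the unit sphere into at most $C\eps^{-d}$ Borel sets of diameter at most $\eps$. The type of an individual is the set containing their taste, and types of probability zero are discarded. Thus $KL\le C\sqrt n$. Choose a point $\theta_t$ in each type $t$, and let $U_t(j)=(1+\langle\theta_t,x_j\rangle)/2$, where $x_j$ is the attribute vector of woman $j$. Define $U_s$ similarly. The true utilities $(1+\langle\theta,x\rangle)/2$ form a perturbation with $h=1$.

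To bound $r$, let $W$ be a non-empty set of women, and consider the convex set
\[
 \mathcal C=\bigl\{x:|x|\le1\text{ and }\langle\theta_t,x\rangle\le\max\nolimits_{j\in W}\langle\theta_t,x_j\rangle\text{ for all }t\bigr\}.
\]
If $j$ is in the frontier of $W$, then $x_j\in\mathcal C$ but $x_j+5\eps\theta_t\notin\mathcal C$ for some $t$. The cube containing $x_j$ therefore lies within distance $C\eps$ of $\partial\mathcal C$. For a convex subset of the unit ball, this neighbourhood of the boundary has volume at most $C\eps$. The same applies to the men, so $r\le C\eps n$.

Since $\sqrt{KL/n}\le C\eps$, Theorem~\ref{thm:general}.i gives $\E\err^*\le C\eps^{1/6}$. Let $\delta_i$ be the difference in true utility between the best and worst stable partners of man $i$, so that $\sum_i\delta_i\le2n\err^*$. The women whom he ranks between these partners have attributes in a slab of width $2\delta_i$. Counting cubes again, there are at most $Cn(\delta_i+\eps)$ of them. Hence $\E\wid\le Cn\eps^{1/6}$, as claimed.
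\end{proof}

\section{Existence of large cores}

Both of our lower bounds come from one explicit family of stable matchings. Suppose that all men order a certain set of women in the same way. We say that these women \textbf{choose from} a pool of men if, from best to worst, each takes her favourite man remaining in the pool. A chooser and a man of the pool cannot then violate stability: either she passed him over, or he was taken by a woman whom he prefers.

In a \textbf{four-block market}, the men are divided into blocks $A,B$ and the women into blocks $G,H$, with $|A|+|B|=|G|+|H|$. Everyone ranks one whole block above the other. All men use the same order within $G$ and the same order within $H$. All women use the same order within $B$, while their orders within $A$ are arbitrary. We write $B_G$ for the set of men in $B$ who put $G$ first, $G_B$ for the set of women in $G$ who put $B$ first, and so on. Call an integer $x$ \textbf{admissible} if, with $y=x+|A|-|G|$,
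\[
 |G_B|\le x\le|B_G|\qquad\text{and}\qquad|H_A|\le y\le|A_H|.
\]
Then $|G|-x=|A|-y\ge0$ and $|H|-y=|B|-x\ge0$. Let $G'$ consist of $G_B$ and the worst $x-|G_B|$ women of $G_A$. Let $H'$ consist of $H_A$ and the worst $y-|H_A|$ women of $H_B$. Define a perfect matching $\sigma_x$ as follows.
\begin{itemize}
\item First, $G'$ chooses from $B_G$, and $H'$ chooses from $A_H$.
\item Then $G\setminus G'$ chooses from the rest of $A$, and $H\setminus H'$ chooses from the rest of $B$.
\end{itemize}

\begin{lemma}\label{lem:blocks}
For every admissible $x$, the matching $\sigma_x$ is stable. If $k+1$ consecutive integers are admissible, then there are at least $k^2/2$ stable pairs.
\end{lemma}

\begin{proof}
Consider a woman $w\in G$ and a man outside the pool from which she chose. If $w\notin G'$, then she puts $A$ first and is matched in $A$, so she wants no man of $B$. The men of $A$ outside her pool belong to $A_H$ and are matched in $H$, so they do not want her.

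Now let $w\in G'$, so that she is matched in $B$. The men of $B_H$ are matched in $H$ and do not want her. She wants a man of $A$ only if $w\in G_A$, in which case she is worse than every woman of $G\setminus G'$. But each man of $A$ is either matched in $G\setminus G'$, or belongs to $A_H$ and is matched in $H$. So he does not want her. The argument for $w\in H$ is the same, with $G,A$ exchanged for $H,B$.

In $\sigma_x$, the $m$th best woman of $G'$ is matched to the $m$th best man of $B_G$. Each time $x$ increases by one, a woman joins $G'$ who is better than all who joined before her. Each of those earlier women therefore moves one place down $B_G$. Over $k$ increases, the women who join take part in $k+(k-1)+\dots+1$ distinct pairs.
\end{proof}

Taking four equal blocks with $B=B_G$, $A=A_H$, $G=G_A$ and $H=H_B$ shows that two lists on each side can give order $n^2$ stable pairs if the types are assigned by an adversary. We now show that a weaker correlation of this kind can arise from i.i.d.\ types.

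\begin{proof}[Proof of Theorem~\ref{thm:large}]
First suppose that $n=24N$. Divide the men into blocks $\hat A,\hat B$ of size $12N$ each, and the women into blocks $P,Q,G,H$ of sizes $6N,6N,5N,7N$. Fix an order within every block. The men use two lists, each with probability $1/2$:
\[
 \text{list 1: }P,\,Q,\,G,\,H;\qquad\qquad\text{list 2: }Q,\,H,\,G,\,P.
\]
With probability $1/2$ a woman lists $\hat B$ and then $\hat A$. Otherwise she lists a uniformly random cyclic shift of $\hat A$, and then $\hat B$. Thus $K=12N+1$ and $L=2$. The estimates below hold with probability $1-o(1)$.

Let $P$ choose from the men who use list 1, and then let $Q$ choose from all remaining men. Let $A\subseteq\hat A$ and $B\subseteq\hat B$ be the men left over. Together with $G$ and $H$ they form a four-block market. Any stable matching of this market, together with the couples already formed, is stable in the whole market. Indeed, men using list 2 are not matched in $P$ and want no woman of $P$; men matched in $P$ want no woman outside $P$; and men matched in $Q$ want no woman of $G\cup H$. Every other pair involving someone in the couples already formed consists of a chooser and a man of her pool.

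We now count the men left over. By the law of large numbers, each of $\hat A$ and $\hat B$ contains $6N+o(N)$ users of each list. In each of $P$ and $Q$, there are $3N+o(N)$ women who put $\hat A$ first and $3N+o(N)$ who put $\hat B$ first. All these women obtain a man from their preferred block, so $|A|=6N+o(N)$. After $P$ has chosen, each block retains $3N+o(N)$ users of list 1.

In $\hat B$, the women of $P$ take exactly the users of list 1 in an initial segment of length $6N+o(N)$. The $3N+o(N)$ users of list 2 in that segment are then the best men remaining in $\hat B$. Hence $Q$ takes only $o(N)$ users of list 1 from $\hat B$, and
\[
 |B_G|=3N+o(N).
\]
In $\hat A$, no man who heads the list of a woman in $Q$ can be left over. These lists are independent of the men's types and of the choices of $P$, and a given man of $\hat A$ heads none of them with probability $(1-1/(24N))^{6N}\le e^{-1/4}$. Consider the users of list 1 who remain in $\hat A$ after $P$ has chosen. The number of them who head no list in $Q$ changes by at most one when one such list is changed, so it has conditional variance $O(N)$ by the Efron--Stein inequality. Since $3e^{-1/4}<2.34$, we get $|A_G|\le2.34N+o(N)$, and therefore
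\[
 |A_H|\ge3.66N-o(N).
\]
Finally, $|G_B|=2.5N+o(N)$, $|H_A|=3.5N+o(N)$ and $|A|-|G|=N+o(N)$. Every integer $x\in[2.55N,2.65N]$ is thus admissible, and Lemma~\ref{lem:blocks} gives at least $N^2/300$ stable pairs for large $N$.

For general $n$ and $\eta\le1$, take $N=\lfloor\eta n/25\rfloor$, so that $KL=24N+2\le\eta n$ for large $n$. Add $n-24N$ individuals to each side, and put them at the top of every list in a fixed order. Matching them to each other in this order extends every stable matching of the smaller market.
\end{proof}

\begin{remark}
The proof uses only that the first entry of the random order of $\hat A$ is uniform. The core is therefore also large if this order is a uniformly random permutation. It is large, too, for certain linear preferences in dimension four. Place $\hat A$ at the points $(1,\cos\phi,\sin\phi,0)$ with equally spaced $\phi$, and $\hat B$ at distinct points $(-1,0,0,z)$ with $z\in[0,1]$. Give the women tastes $(\pm3,\cos\psi,\sin\psi,1)$, with the sign and $\psi$ uniform and independent. Two attributes of the women encode the men's two lists. Thus low dimension alone does not ensure a small core, and Corollary~\ref{cor:attributes} needs an assumption on how the attributes are spread.
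\end{remark}

Finally, we show that the bound on the width in Theorem~\ref{thm:fixed} is of the correct order.

\begin{prop}\label{prop:sharp}
Let $K=L=2$ with equal weights. There is $c>0$ such that for all large even $n$, some choice of lists gives $\E\wid\ge c\sqrt n$.
\end{prop}

\begin{proof}
Take a four-block market with blocks of size $N=n/2$ and a fixed order within each block, in which everyone decides by a fair coin which block to put first. The admissible integers run from $x_0=\max(|G_B|,|H_A|)$ to $x_1=\min(|B_G|,|A_H|)$, and these four sizes are independent binomial variables. By the central limit theorem and the law of large numbers, the following event has probability bounded away from zero: $N/3\le x_0\le N/2$, $x_1\ge N/2+\sqrt N$, and at least $N/8$ of the best $\lfloor N/3\rfloor$ men of $B$ lie in $B_H$.

On this event, consider a man whose position in $B_G$ lies in $(x_0,x_1]$. He is matched in $G$ by $\sigma_{x_1}$ and in $H$ by $\sigma_{x_0}$. In $\sigma_{x_0}$, at least $N/8$ men of $B_H$ are chosen before him, by better women of $H$. The ranks of his two partners therefore differ by at least $N/8$. There are at least $\sqrt N$ such men, so $\wid\ge\sqrt N/16$.
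\end{proof}

\end{document}
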